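# Common preperiodic points: sextic and superpolynomial growth in the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct complex rational maps of degree $d$ with different sets of preperiodic points and at least $d^6/24-O(d^5)$ preperiodic points in common. The previous lower bounds were quadratic. In characteristic $p$ we obtain $d^{\log_p d-4}$ common points, so the DeMarco–Krieger–Ye problem has no polynomial bound there. In the complex examples, the first five iterates of the two maps agree up to Möbius transformations. We show that five is the maximum, power maps aside, and that all such pairs have $O(d^6\log d)$ common preperiodic points. This upper bound comes from a spectral gap for the mutual energy, uniform over all places.

## 1. Introduction

Write $\mathrm{Prep}(f)$ for the set of preperiodic points of a rational map $f$. In his proof of the Bogomolov–Fu–Tschinkel conjecture, J. Poineau [Poi] uniformly bounded $\#(\mathrm{Prep}(f)\cap\mathrm{Prep}(g))$ for distinct Lattès maps coming from multiplication by 2. L. DeMarco, H. Krieger and H. Ye [DKY] had conjectured such a bound in every degree. It is now known, by C. Gong and J. W. Yap [GY] for polynomials, and by Z. Ji and J. W. Yap [JY] and L. DeMarco and N. M. Mavraki [DM, Theorem 1.7] in general. That is, the number

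$$B(d):=\sup\ \#(\mathrm{Prep}(f)\cap\mathrm{Prep}(g))$$

is finite, where the supremum is over $f,g\in\mathbf C(z)$ of degrees between 2 and $d$ with $\mathrm{Prep}(f)\ne\mathrm{Prep}(g)$.

This text is about the size of $B(d)$. The best lower bound we know in the literature, due to J. Doyle and T. Hyde [DH], has order $d^2$.

**Theorem A** (*infra* Theorem 3.4). *For every $d>720$ with $d\equiv5 \pmod{24}$, there are $f,g\in\overline{\mathbf Q}(z)$ of degree $d$ with $\mathrm{Prep}(f)\neq\mathrm{Prep}(g)$ and*
$$\#(\mathrm{Prep}(f)\cap\mathrm{Prep}(g))\ge\Big(\frac d{24}-30\Big)d^5 .$$
*In particular $B(d)\ge d^6/24-O(d^5)$.*

For polynomials over $\mathbf Z$ we obtain $d^3-3d^2$ common points (Theorem 2.5). In positive characteristic no exponent suffices.

**Theorem B** (*infra* Theorem 2.6). *For every prime $p$ and every $d\ge p^4$, there are $f,g\in\mathbf F_p(t)[z]$ of degree between 2 and $d$ with $\mathrm{Prep}(f)\neq\mathrm{Prep}(g)$ and*
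$$\#(\mathrm{Prep}(f)\cap\mathrm{Prep}(g))\ge d^{\,\log_p d-4}.$$

In all these examples, the points we construct have finite orbit under the whole semigroup generated by $f$ and $g$.

The examples arise because several iterates of $f$ and $g$ have the same fibres. Over $\mathbf C$, we determine how long this can last, and we show that the exponent 6 is exact in the extreme case.

**Theorem C** (*infra* Proposition 3.5 and Theorem 6.1). *Let $f,g\in\mathbf C(z)$ have degree $d\ge2$, with $f$ not conjugate to $z^{\pm d}$ and $\mathrm{Prep}(f)\ne\mathrm{Prep}(g)$. Suppose that $g^j=U_j\circ f^j$ for $1\le j\le5$, with $U_j\in\mathrm{PGL}_2(\mathbf C)$. Then there is no such relation for $j=6$, and*
$$\#(\mathrm{Prep}(f)\cap\mathrm{Prep}(g))\le C\,d^6\log d,$$
*where $C$ is an absolute constant.*

We prove no upper bound for arbitrary pairs, so we do not determine the growth of $B(d)$. Theorems A and C raise the question whether $B(d)=d^{6+o(1)}$.

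### 1.1. Ingredients

A *chain* for $f$ is a sequence of Möbius transformations $M_1,\dots,M_n$ with $f\circ M_j=M_{j+1}\circ f$. For $g=M_1\circ f$, all words of length $n$ in $f$ and $g$ then agree up to Möbius transformations. Each suitable point therefore yields about $d^n$ common preperiodic points, and interpolation provides a number of suitable points proportional to $d$.

The difficulty is to find a long chain that does not force $\mathrm{Prep}(f)=\mathrm{Prep}(g)$. Over $\mathbf C$, we get length five from two octahedral groups that share a subgroup of order 8. In characteristic $p$, finite groups of translations give length about $\log_pd$.

### 1.2. Strategy of the proof of Theorem C

**Step 1: classification.** Up to conjugation, every chain of length five as in Theorem C generates the same infinite group $\Gamma$.

**Step 2: almost invariance.** Suppose there are about $kd^6$ common preperiodic points. We attach to $f$ an adelic measure $\mu$. In the sense of mutual energy, the generators of $\Gamma$ move $\mu$ by at most $O(1/k)$ times its size.

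**Step 3: spectral gap.** Working place by place, we show that the generators move $\mu$ by at least a constant times its size divided by $\log d$. Hence $k=O(\log d)$.

### 1.3. Application to the gap between dynamical systems

The central result of [Poi] is a uniform lower bound for the Arakelov–Zhang pairing $\langle f,g\rangle$ of two distinct Lattès maps as above. Our examples limit any extension to degree $d$.

**Theorem D** (*infra* Theorem 6.2). *For every $d\ge 29$ with $d\equiv5\pmod{24}$, there are $f,g\in\overline{\mathbf Q}(z)$ of degree $d$, not conjugate to power maps, with $0<\langle f,g\rangle\le C d^{-5}$.*

### 1.4. Other approaches

Doyle and Hyde use pairs $f$, $f+1$, which are chains of length one. The idea of pulling back a finite invariant set is theirs.

The group of transformations $\sigma$ with $f\circ\sigma=\sigma'\circ f$, and the homomorphism $\sigma\mapsto\sigma'$, have been studied by F. Pakovich [Pak1, Pak2]. The finiteness arguments at the start of Proposition 3.5 appear in his work. The construction of equivariant maps from invariant forms goes back to F. Klein; see P. Doyle and C. McMullen [DMc].

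Step 2 adapts the method of regularized point masses of Ch. Favre and J. Rivera-Letelier [FRL], P. Fili [Fi] and [DKY]. Step 3 rests on theorems of J. Bourgain and A. Gamburd [BG] and of A. Salehi Golsefidy [SG].

### 1.5. Organization of the text

Section 2 introduces chains and treats polynomials. Section 3 proves Theorem A and carries out Step 1. Section 4 contains the estimates for Step 2, and Section 5 is Step 3. Section 6 finishes the proofs of Theorems C and D.

### 1.6. Notation

Preperiodic points are taken in $\mathbf P^1$ of an algebraic closure. The set $\mathrm{Prep}(f)$ is infinite and totally invariant under $f$. We often omit the sign $\circ$.

For a place $v$ of a number field $K$, put $N_v=[K_v:\mathbf Q_v]/[K:\mathbf Q]$, and let $|\cdot|_v$ extend the usual absolute value of $\mathbf Q_v$ to $\mathbf C_v$. The logarithmic Weil height is $h$. For a rational map $\varphi$, $h(\varphi)$ is the projective height of its coefficients. For a finite set $\Sigma$, we write $h(\Sigma)$ and $h(\varphi(\Sigma))$ for the means of $h(y)$ and $h(\varphi(y))$ over $y\in\Sigma$.

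The measure $\chi_{y,r}$ is the uniform probability measure on the circle $|z-y|=r$ at an archimedean place. At a finite place, it is the Dirac mass at the Berkovich point of the disc $|z-y|\le r$. We put $\lambda=\chi_{0,1}$.

## 2. Chains of symmetries

In this section we set up the construction over an arbitrary field and apply it to polynomials.

### 2.1. Definitions

Let $f$ be a rational map of degree at least 2.

**Definition 2.1.** A *chain of length $n$* for $f$ is a sequence $(M_1,\dots,M_n)$ of Möbius transformations with $fM_j=M_{j+1}f$ for $1\le j<n$. Its *twist* is $g=M_1f$.

**Lemma 2.2.** *For such a chain, for $j\le n$ and for $\varepsilon_1,\dots,\varepsilon_j\in\{0,1\}$, we have*
$$(M_1^{\varepsilon_1}f)\cdots(M_1^{\varepsilon_j}f)=M_1^{\varepsilon_1}\cdots M_j^{\varepsilon_j}f^j .$$
*In particular $g^j=U_jf^j$ with $U_j=M_1\cdots M_j$.*

*Conversely, suppose that $g^j=U_jf^j$ for $0\le j\le n$, with Möbius transformations $U_j$. Then the $M_j=U_{j-1}^{-1}U_j$ form a chain with twist $g$.*

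*Proof.* The formula follows by induction, moving each $M_i$ to the left through $f$. For the converse, the identity $g^{j+1}=g\,g^j$ gives $fU_j=U_1^{-1}U_{j+1}f$ for $0\le j<n$. Hence $fU_{j-1}^{-1}U_j=U_j^{-1}U_{j+1}f$ for $1\le j<n$. ∎

The next statement is an immediate consequence.

**Proposition 2.3.** *Let $\Xi$ be a finite set stable under $f$ and under the twist $g$. Let $\Sigma$ satisfy $M_1^{\varepsilon_1}\cdots M_n^{\varepsilon_n}(\Sigma)\subset\Xi$ for all $\varepsilon\in\{0,1\}^n$. Then every point of $f^{-n}(\Sigma)$ has finite orbit under the semigroup generated by $f$ and $g$.* ∎

**Lemma 2.4.** *If $\mathrm{Prep}(f)=\mathrm{Prep}(g)$, this set is stable under the group $\langle M_1,\dots,M_n\rangle$. If moreover $f$ and the chain are defined over a number field $K$, this group is finite.*

*Proof.* Let $P$ be the common set. Then $P=g^j(P)=U_jf^j(P)=U_j(P)$, which proves the first claim.

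Over $K$, the orbit of $x\in P$ under the group lies in $P\cap\mathbf P^1(K(x))$. This set is finite by Northcott's theorem. A group of Möbius transformations under which three points have finite orbit is finite. ∎

### 2.2. Polynomials in characteristic zero

**Theorem 2.5.** *Let $d=2m+1\ge3$, and put*
$$f(z)=1+\prod_{j=-m}^m(z-j),\qquad g=-f .$$
*Then $\mathrm{Prep}(f)\ne\mathrm{Prep}(g)$, and the two sets share more than $d^3-3d^2$ points.*

*Proof.* We have $f(-z)=2-f(z)$, so $(-z,\,2-z)$ is a chain with twist $g$. It generates an infinite group, so the two sets differ by Lemma 2.4.

Proposition 2.3 applies with $\Xi=\{-m,\dots,m\}$ and $\Sigma=\{2-m,\dots,m\}$. The polynomial $f^2$ has $d^2-1$ finite critical points, counted with multiplicity. Hence $\#f^{-2}(\Sigma)\ge(d-2)d^2-(d^2-1)$. ∎

### 2.3. Polynomials in positive characteristic

Let $p$ be a prime. Put $e=2$ if $p$ is odd and $e=3$ if $p=2$. For $r\ge1$, let $V\subset\mathbf F_p[t]$ be the space of polynomials of degree less than $r$. Put $P(z)=\prod_{v\in V}(z-v)$.

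**Theorem 2.6.** *Let $d=ep^{r+1}$, and put*
$$f(z)=tz-t^{r+1}\Big(\frac{P(z)}{P(t^r)}\Big)^{ep},\qquad g=f+1 .$$
*These polynomials have degree $d$. Their sets of preperiodic points differ and share at least $d^{r+1}$ points.*

*Proof.* For $v\in V$ we have $f(z+v)=f(z)+tv$. So the translations $M_j(z)=z+t^{j-1}$, for $1\le j\le r+1$, form a chain with twist $g$.

Since $f(0)=f(t^r)=0$, we have $f(v)=f(v+t^r)=tv$ for $v\in V$. Hence the set
$$\Xi=\Big\{\sum_{j=0}^r\varepsilon_jt^j:\varepsilon_j\in\{0,1\}\Big\}$$
is stable under $f$ and $g$. Apply Proposition 2.3 with $\Sigma=\{0\}$. As $f'=t$, the set $f^{-(r+1)}(0)$ has exactly $d^{r+1}$ points.

To separate the two preperiodic sets, fix an absolute value on $\overline{\mathbf F_p(t)}$ with $|t|>1$. The polynomial $\tilde f(x)=t^{-r-1}f(t^rx)$ has integral coefficients and reduces to $x-x^d$. In the coordinate $x=z/t^r$, the map $f$ becomes $t\tilde f$, and every point with $|x|>1$ escapes to infinity.

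So a finite preperiodic point has $|x|\le1$, and its residue is a root of $x^d-x$. All these roots occur as residues, because the zeros of $f$ are preperiodic.

Suppose that $\mathrm{Prep}(f)=\mathrm{Prep}(g)$. By Lemma 2.4, this set is stable under $x\mapsto x+1$. So is the set of roots of the separable polynomial $x^d-x$. Hence $(x+1)^d=x^d+1$ in $\mathbf F_p[x]$. This is false, since $d$ is not a power of $p$. ∎

To deduce Theorem B, let $D\ge p^4$ and choose the largest $r$ with $d=ep^{r+1}\le D$. Then $d>D/p$ and $r+1>\log_pD-3$, so $d^{r+1}\ge D^{\log_pD-4}$.

## 3. Octahedral symmetry

In this section we construct chains of length five over $\overline{\mathbf Q}$ and then classify them.

### 3.1. Two octahedral groups

**Notation 3.1.** Let $G\simeq\mathfrak S_4$ be the stabilizer in $\mathrm{PGL}_2(\mathbf C)$ of the six vertices $0,\infty,\pm1,\pm i$. Let $E$ be the set of the 26 points with nontrivial stabilizer in $G$. Put
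$$\zeta=e^{i\pi/4},\qquad T(z)=\zeta z,\qquad \Gamma=\langle G,\,TGT^{-1}\rangle .$$

Consider $S(z)=\zeta\,\dfrac{1-z}{1+z}$, which belongs to $TG$, and
$$M_1=\frac{i-z}{1-iz},\quad M_2=\frac1z,\quad M_3=-z,\quad M_4=\frac iz,\quad M_5=-\frac{z+\zeta^3}{\zeta z+1}.$$
The first four belong to $G$. Substitution gives
$$S(M_1z)=\frac1{S(z)},\quad S(M_2z)=-S(z),\quad S(M_3z)=\frac i{S(z)},\quad S(M_4z)=\zeta\frac{z-i}{z+i}=M_5(S(z)).$$
Thus $SM_j=M_{j+1}S$ for $1\le j\le4$. The element $\tau=M_1M_5$ of $\Gamma$ satisfies
$$\frac{\mathrm{tr}(\tau)^2}{\det(\tau)}=\frac{(2-\sqrt2)^2}4=\frac32-\sqrt2. \tag{1}$$
This is not an algebraic integer, so $\tau$ has infinite order. Lemma 2.4 now gives the following.

**Lemma 3.2.** *Let $\psi\in\overline{\mathbf Q}(z)$ have degree at least 2 and commute with every element of $G$. Then $(M_1,\dots,M_5)$ is a chain for $f=S\psi$, and its twist $g$ satisfies $\mathrm{Prep}(f)\ne\mathrm{Prep}(g)$.* ∎

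Neither $f$ nor $g$ is conjugate to a power map, because $G$ preserves their critical set and preserves no pair of points.

### 3.2. Equivariant maps

Put $q(z)=z^5-z$. Let $J=(z^8+14z^4+1)^3/q^4$ be Klein's quotient map for $G$. It has poles of order 4 at the six vertices.

**Lemma 3.3.** *Let $R$ be a monic polynomial of degree $m\ge0$, and put*
$$\theta=\frac{q'}{6q}+R(J)\,J',\qquad \psi_R(z)=z-\frac1{\theta(z)} .$$
*Then $\psi_R$ has degree $24m+29$ and commutes with every element of $G$.*

*Proof.* Let $\sigma(z)=(az+b)/(cz+e)$ belong to $G$, with $ae-bc=1$. Then $q(\sigma z)$ is a constant multiple of $q(z)/(cz+e)^6$, and $J\sigma=J$. Hence
$$\theta(\sigma z)\,\sigma'(z)=\theta(z)-\frac c{cz+e}.$$
We also have the identity
$$\frac{\sigma'(z)}{\sigma z-\sigma w}=\frac1{z-w}-\frac c{cz+e}.$$
Taking $w=\psi_R(z)$ gives $\sigma\psi_R=\psi_R\sigma$.

The function $\theta$ has a pole of order $4m+5$ at each root of $q$, and grows like $z^{4m+3}$ at infinity. So $\theta=A/q^{4m+5}$, where $A$ is a polynomial of degree $24m+28$ prime to $q$. Therefore $\psi_R=(zA-q^{4m+5})/A$ has degree $24m+29$. ∎

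**Theorem 3.4.** *Let $m\ge29$ and $d=24m+29$. There is a monic $R\in\overline{\mathbf Q}[X]$ of degree $m$ such that $f=S\psi_R$ and $g=M_1f$ have different sets of preperiodic points, sharing at least $(m-28)d^5$ points.*

*Proof.* The involution $M_5$ has two fixed points, so we can choose an $M_5$-stable set $\Sigma\subset\mathbf P^1(\overline{\mathbf Q})$ of cardinality $m-26$. The set $\Xi=G\cdot(\Sigma\cup S(E))$ is a union of at most $m$ orbits of $G$.

Choose a point $y$ in each of these orbits not contained in $E$. The values $J(y)$ are finite and distinct, and $J'(y)\ne0$. By interpolation, we can choose $R$ so that $\theta(y)=0$ for all these points. Then $\psi_R(y)=\infty\in E$.

By equivariance, $\psi_R(E)\subset E$, and hence $\psi_R(\Xi)\subset E$. It follows that
$$f(\Xi)\subset S(E)\subset\Xi,\qquad g(\Xi)\subset M_1(\Xi)=\Xi .$$
Since $M_1,\dots,M_4\in G$ and $M_5(\Sigma)=\Sigma$, Proposition 2.3 applies. By the Riemann–Hurwitz formula, $f^{-5}(\Sigma)$ has at least $(\#\Sigma-2)d^5$ points. Lemma 3.2 completes the proof. ∎

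Since $m-28\ge d/24-30$, this proves Theorem A.

### 3.3. Classification of chains of length five

In this subsection, $M_1,\dots,M_5$ and $S$ no longer denote the particular transformations above.

**Proposition 3.5.** *Let $f\in\mathbf C(z)$ have degree $d\ge2$ and not be conjugate to $z^{\pm d}$. Let $(M_1,\dots,M_5)$ be a chain whose twist $g$ satisfies $\mathrm{Prep}(f)\ne\mathrm{Prep}(g)$. Then the chain cannot be extended. After a simultaneous conjugation:*

1. *$f=S\psi$, where $S\in TG$ and $\psi$ commutes with every element of $G$;*
2. *$M_1\in G$ and $M_{j+1}=SM_jS^{-1}$;*
3. *$G$ and $U=M_1\cdots M_5$ generate $\Gamma$.*

*In particular, there are only finitely many possibilities for $(S,M_1,U)$.*

*Proof.* Let $\mathrm{Sym}(f)$ be the group of $\sigma\in\mathrm{PGL}_2(\mathbf C)$ for which $f\sigma=\alpha(\sigma)f$ with $\alpha(\sigma)\in\mathrm{PGL}_2(\mathbf C)$. The map $\alpha$ is a homomorphism, and $\alpha(M_j)=M_{j+1}$ for $j\le4$. The transformation $\sigma$ preserves the critical points of $f$, and $\alpha(\sigma)$ preserves its critical values. We first claim:

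> (∗) For $1\le i\le j\le5$, if the group $W=\langle M_i,\dots,M_{j-1}\rangle$ is finite, then $M_j\notin W$.

Here $W$ is trivial when $i=j$. If the claim failed, $W$ would be stable under $\alpha$, and the chain would continue forever inside $W$. Then $g^n=U_nf^n$ for all $n$, with $U_n$ in a finite set. This would give $\mathrm{Prep}(f)=\mathrm{Prep}(g)$.

Put $\Delta=\langle M_2,M_3,M_4\rangle$. By (∗), it has at least 8 elements.

*The group $\mathrm{Sym}(f)$ is finite.* Otherwise $f$ has only two critical points. The pair of critical values is a different pair, since $f$ is not conjugate to $z^{\pm d}$. A group preserving two different pairs has order at most 4. But $\Delta$ preserves both pairs, a contradiction.

Put $G_j=\langle M_1,\dots,M_j\rangle$. By (∗), we have $1\subsetneq G_1\subsetneq\dots\subsetneq G_4$ and $M_5\notin G_4$.

*The group $G_4$ is neither cyclic nor dihedral.* Otherwise it has a cyclic subgroup $Z$ of index at most 2 whose complement consists of involutions. Let $c$ generate $Z\cap G_3$.

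If $\alpha(c)\notin Z$, then $\Delta=\alpha(G_3)$ has order at most 4, which is impossible. So $\alpha(c)\in Z$. As the order of $\alpha(x)$ divides that of $x$, we get $\alpha(x)\in\langle x\rangle$ for all $x\in Z\cap G_3$. One of $M_1$, $M_2$, $M_1^{-1}M_2$ lies in $Z$. This yields $M_2\in G_1$ or $M_3\in G_2$, a contradiction.

*The group $G_4$ is octahedral.* Its order has at least four prime factors, counted with multiplicity. So it is $\mathfrak S_4$ or $\mathfrak A_5$, and each step of the chain of subgroups has prime index. The $M_j$ then all have the same prime order.

If $G_3\simeq\mathfrak A_4$, then $G_2$ is its Klein subgroup, so the $M_j$ are involutions. But involutions do not generate $\mathfrak A_4$. The only remaining case is $G_4\simeq\mathfrak S_4$ with $\#G_3=8$. Then $\#\Delta=8$.

An octahedral group is a maximal finite subgroup of $\mathrm{PGL}_2(\mathbf C)$. Hence $\mathrm{Sym}(f)=G_4$. As $M_5\notin G_4$, the chain cannot be extended.

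*Normal form.* Conjugate so that $G_4=G$ and $\Delta$ is the Sylow subgroup $\langle iz,1/z\rangle$. Proper quotients of $\mathfrak S_4$ have order at most 6, so $\alpha$ is injective. Thus $\alpha(G)$ is an octahedral group containing $\Delta$ and $M_5$.

Its vertices are $0,\infty,\pm a,\pm ia$ for some $a$. Stability under $1/z$ gives $a^8=1$. Since $\alpha(G)\neq G$, we obtain $\alpha(G)=TGT^{-1}$.

All automorphisms of $\mathfrak S_4$ are inner, so $\alpha$ is conjugation by some $S\in TG$. Then $\psi=S^{-1}f$ commutes with every element of $G$. Finally, $\langle G,U\rangle=\langle G,M_5\rangle=\langle G,\alpha(G)\rangle=\Gamma$. ∎

## 4. Heights and mutual energy

In this section we prove the two estimates needed for Step 2. Throughout, $\varphi=F_0/F_1$ is a rational map of degree $d\ge2$ over a number field $K$, written in lowest terms.

### 4.1. Heights of a few points

**Lemma 4.1.** *For distinct points $y_1,\dots,y_k\in\mathbf P^1(\overline{\mathbf Q})$ with $k\le d$, we have*
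$$(d-k+1)\sum_ih(y_i)\le\sum_ih(\varphi(y_i))+2d\,h(\varphi)+O(d^2),$$
*with an absolute implied constant.*

*Proof.* We may discard $\infty$, which has height 0. For a matrix $X$ with $k$ independent rows, let $h(X)$ be the projective height of its $k\times k$ minors.

Let $V=(y_i^j)_{1\le i\le k,\,0\le j<2d}$. Let $Z$ be the invertible Sylvester matrix, whose columns are the coefficient vectors of $z^aF_0$ and $z^aF_1$ for $0\le a<d$. The $i$-th row of $VZ$ has height $(d-1)h(y_i)+h(\varphi(y_i))$. Hence
$$h(VZ)\le\sum_i\big((d-1)h(y_i)+h(\varphi(y_i))\big)+O(d^2).$$

The $k\times k$ minors of $Z^{-1}$ are, up to sign, the minors of size $2d-k$ of $Z$ divided by $\det Z$. The Cauchy–Binet formula therefore gives
$$h(V)\le h(VZ)+2d\,h(\varphi)+O(d^2).$$

Let $e_0,\dots,e_k$ be the elementary symmetric polynomials in the $y_i$. Each polynomial $e_j^{2d-k}\prod_{a<b}(y_b-y_a)$ is alternating, of degree less than $2d$ in each variable. So it is an integer combination of the minors of $V$, with coefficients of total size $e^{O(d^2)}$. Thus
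$$(2d-k)\,h([e_0:\dots:e_k])\le h(V)+O(d^2).$$

Finally, $h([e_0:\dots:e_k])\ge\sum_ih(y_i)-\log(k+1)$. Combining these inequalities proves the lemma. ∎

### 4.2. Mutual energy

We use the pairing of [FRL]. On the Berkovich line over $\mathbf C_v$ it is
$$(\rho,\rho')_v=-\iint\log|x-y|_v\,d\rho\,d\rho',$$
with the usual extension of the kernel at finite places. On measures of mass zero with continuous potentials, it is a positive definite form $\|\cdot\|_v^2$, invariant under $\mathrm{PGL}_2(\mathbf C_v)$, and $(\Delta u,\rho)_v=-\int u\,d\rho$. For families indexed by the places, put $\|\rho\|^2=\sum_vN_v\|\rho_v\|^2_v$.

Put
$$\mu_\varphi=\frac1d\,\varphi^*\lambda,\qquad \Phi_v=\frac1d\log\max(|F_0|_v,|F_1|_v).$$
Then $\mu_\varphi=\lambda+\Delta u_v$ with $u_v=\Phi_v-\log^+|z|_v$.

Let $\nu=(\nu_v)$ be a family of finite averages of measures $\chi_{y,r}$, equal to $\lambda$ at almost all places. Expanding the square gives
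$$\|\nu-\mu_\varphi\|_v^2=(\nu,\nu)_v+2\int\Phi_v\,d\nu-\int u_v\,d(\mu_\varphi+\lambda).$$
Give $\mathcal O(1)$ the Weil metric. The weighted sum over $v$ of the last integrals is the difference between the arithmetic self-intersections of $\frac1d\varphi^*\mathcal O(1)$ and of $\mathcal O(1)$. The second is zero, and so is the first by the projection formula. Hence
$$\|\nu-\mu_\varphi\|^2=\sum_vN_v\Big((\nu,\nu)_v+2\int\Phi_v\,d\nu\Big). \tag{2}$$

Take $\nu=\lambda$. The coefficients of a complex polynomial of degree at most $d$ are bounded by $2^d$ times its Mahler measure. Therefore
$$h(\varphi)\le\frac d2\,\|\mu_\varphi-\lambda\|^2+d\log2. \tag{3}$$

**Proposition 4.2.** *Let $\varphi_1,\dots,\varphi_s\in K(z)$ have degree $d$ and height at most $H$. Let $\Sigma\subset K$ have $n\ge1$ points. There is a family $\nu$ as above such that, for every $j$,*
$$\|\nu-\mu_{\varphi_j}\|^2\le\frac2d\big(h(\varphi_j(\Sigma))+\log2\big)+\frac sn\big(H+d\,h(\Sigma)+\log(3d^2)\big).$$

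*Proof.* Consider one of the maps, $\varphi=F_0/F_1$. Let $|F|_v$ be the largest absolute value of its coefficients. Put $c_v=1$ at finite places and $c_v=3d^2$ at archimedean places. For $y\in\Sigma$, put
$$r_{\varphi,v}(y)=\frac{\max(|F_0(y)|_v,|F_1(y)|_v)}{c_v\,|F|_v\,\max(1,|y|_v)^d}.$$
This radius is at most 1, is at most $1/d$ at archimedean places, and equals 1 for almost all $v$. It satisfies
$$-\sum_vN_v\log r_{\varphi,v}(y)\le H+d\,h(y)+\log(3d^2). \tag{4}$$

On the disc with centre $y$ and this radius, we have
$$|F_i(z)-F_i(y)|_v\le c_v|F|_v\max(1,|y|_v)^d\,|z-y|_v\le \max(|F_0(y)|_v,|F_1(y)|_v).$$
So on this disc $\Phi_v\le\Phi_v(y)$ at finite places, and $\Phi_v\le\Phi_v(y)+\frac{\log 2}{d}$ at archimedean places.

Put $r_v(y)=\prod_jr_{\varphi_j,v}(y)$ and $\nu_v=\frac1n\sum_{y\in\Sigma}\chi_{y,r_v(y)}$. For each of the maps we obtain
$$\sum_vN_v\int\Phi_v\,d\nu\le\frac{h(\varphi(\Sigma))+\log2}d .$$
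Moreover $(\chi_{y,r},\chi_{y,r})_v=-\log r$. For $y\ne y'$, subharmonicity gives $(\chi_{y,r},\chi_{y',r'})_v\le-\log|y-y'|_v$. These last bounds sum to zero over the places, by the product formula. Now apply (2) and (4). ∎

## 5. Lower bound for the displacement of a measure

In this section we prove that the measures $\mu_\varphi$ are far from being invariant under $\Gamma$.

**Theorem 5.1.** *Let $\Omega$ be a finite generating set of $\Gamma$. There is a constant $C$ such that, for every $\varphi\in\overline{\mathbf Q}(z)$ of degree $d\ge2$, the measure $\mu=\mu_\varphi$ satisfies*
$$1+\|\mu-\lambda\|^2\le C\log d\,\sum_{\gamma\in\Omega}\|\gamma^*\mu-\mu\|^2 .$$

### 5.1. Properties of the group

The generators $iz$ and $(1-z)/(1+z)$ of $G$ lift to unitary matrices of determinant 1 with entries in $\mathbf Z[\zeta,\frac12]$. So do their conjugates by $T$. Hence the preimage $\tilde\Gamma$ of $\Gamma$ in $\mathrm{SL}_2$ lies in $\mathbf G(\mathbf Z[\frac12])$. Here $\mathbf G$ is the restriction of scalars, from $\mathbf Q(\sqrt2)$ to $\mathbf Q$, of the group of Hamilton quaternions of norm 1.

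At each archimedean place, $\Gamma$ is an infinite subgroup of $\mathrm{SO}(3)$ containing $\mathfrak S_4$, so it is dense.

It follows that $\tilde\Gamma$ is Zariski dense in $\mathbf G_{\mathbf C}=\mathrm{SL}_2\times\mathrm{SL}_2$. Indeed, by Goursat's lemma, its two projections to $\mathrm{PGL}_2$ would otherwise be conjugate. The number in (1) would then be rational.

We may therefore use the following theorems.

**(a) Spectral gap** [BG]. A dense subgroup of $\mathrm{SU}(2)$ generated by a finite set $\Omega$ of matrices with algebraic entries has a spectral gap. That is,
$$\|\xi\|^2\le C\sum_{\gamma\in\Omega}\|\gamma\xi-\xi\|^2 \tag{5}$$
holds, with one constant $C$, in all nontrivial irreducible representations of $\mathrm{SU}(2)$.

**(b) Super-approximation** [SG]. Let a finitely generated subgroup of $\mathrm{GL}_n(\mathbf Z[\frac12])$ have a Zariski closure with perfect identity component. Then its Cayley graphs modulo the powers of odd primes form a family of expanders. So (5) holds, with one constant $C$, in all unitary representations without invariant vectors of the reductions of $\tilde\Gamma$ modulo odd prime powers.

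**(c) Strong approximation** [We]. The group $\mathbf G$ is simply connected and semisimple, and $\tilde\Gamma$ is Zariski dense. So the closure of $\tilde\Gamma$ in $\mathbf G(\mathbf Z_p)$ is open for every odd $p$, and is the whole group for almost all $p$.

### 5.2. Local estimates

Fix a number field containing $\zeta$ over which $\varphi$ is defined. Put $D_v=\sum_{\gamma\in\Omega}\|\gamma^*\mu-\mu\|_v^2$. Implied constants in this subsection depend only on $\Omega$.

At a finite place, $\mu$ is supported on at most $d$ points of type 2. For a measure of mass zero supported on finitely many such points, the energy is an integral over the tree they span, with respect to length. The integrand is the square of the mass lying on one side of the variable point.

**Lemma 5.2.** *If $v$ is archimedean, then $\|\mu-\lambda\|_v^2\ll D_v+1$.*

*Proof.* Let $\omega$ be the spherical probability measure, which is $\Gamma$-invariant. Expand $\mu-\omega$ in spherical harmonics. The components are orthogonal for the energy and lie in nontrivial irreducible representations. By (a), $\|\mu-\omega\|_v^2\ll D_v$. Finally, $\|\omega-\lambda\|_v$ is a constant. ∎

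**Lemma 5.3.** *Let $v$ lie over an odd prime $p$. Then $\|\mu-\lambda\|_v^2\ll D_v+\frac{\log p}p$. If $p\ge2d$ and $p$ is outside a fixed finite set, then $\|\mu-\lambda\|^2_v\ll D_v$.*

*Proof.* The group $\Gamma$ fixes the Gauss point. For $0<r<1$, it permutes the set $\mathcal B_r$ of closed discs of chordal radius $r$. Define $m_r\in\ell^2(\mathcal B_r)$ by $m_r(B)=\mu(B)$. The tree formula gives
$$\|\mu-\lambda\|_v^2=\int_0^1\|m_r\|^2\,\frac{dr}r,\qquad \|\gamma^*\mu-\mu\|_v^2=\int_0^1\|m_r\circ\gamma-m_r\|^2\,\frac{dr}r .$$

Let $a$ be the least integer with $p^{-a}\le r$. The action on $\mathcal B_r$ factors through the reduction of $\tilde\Gamma$ modulo $p^a$. Let $\bar m_r$ be the average of $m_r$ along the orbits. Applying (b) to $m_r-\bar m_r$ gives
$$\|\mu-\lambda\|_v^2\le CD_v+\int_0^1\|\bar m_r\|^2\,\frac{dr}r. \tag{6}$$

We now bound the size of the orbits from below. The quaternion order splits at $p$. So by (c), after a conjugation fixing the Gauss point, the closure of $\tilde\Gamma$ in $\mathrm{SL}_2(\mathbf C_v)$ contains $\mathrm{SL}_2(\mathbf Z_p)$ for almost all $p$. For the other odd primes it contains a fixed open subgroup of $\mathrm{SL}_2(\mathbf Z_p)$.

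Each disc of $\mathcal B_r$ lies in $|z|\le1$ or in $|1/z|\le1$. Its translates by $\mathbf Z_p$ in the corresponding coordinate are $p^a$ distinct discs. So every orbit has size $\gg\max(p,1/r)$, with implied constant 1 for almost all $p$.

As $m_r\ge0$ has total mass at most 1, we get $\|\bar m_r\|^2\ll\min(1/p,r)$. The integral in (6) is therefore $O(\frac{\log p}p)$.

Finally, $m_r$ is supported on at most $d$ discs. If all orbits have at least $2d$ elements, the Cauchy–Schwarz inequality gives $\|\bar m_r\|^2\le\frac12\|m_r\|^2$. The integral in (6) is then absorbed in the left side. ∎

**Lemma 5.4.** *If $v$ lies over 2, then $1+\|\mu-\lambda\|_v^2\ll D_v$.*

*Proof.* The field $\mathbf Q(\zeta)$ has a single place over 2. The entries of elements of $\tilde\Gamma$ are bounded by 1 at all other places. Hence only finitely many elements of $\Gamma$ move the Gauss point at $v$ by less than any given distance.

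Put $\rho=\mu-\lambda$. We have $(\gamma^*\rho,\rho)_v=0$ whenever the trees spanned by the two supports are disjoint. This holds for all but finitely many $\gamma$. A finitely supported function of positive type is a coefficient of the regular representation. So the representation generated by $\rho$ embeds in $\ell^2(\Gamma)$.

The group $\Gamma$ is not amenable, by the Tits alternative. By Kesten's criterion, (5) holds in $\ell^2(\Gamma)$. The numbers $\|\gamma^*\lambda-\lambda\|_v$ for $\gamma\in\Omega$ are constants, so
$$\|\rho\|_v^2\ll D_v+1 .$$

It remains to bound $D_v$ from below. We may assume $D_v\le1$, so that $\|\rho\|_v\le R$ for a fixed $R$. The number in (1) has absolute value 2 at $v$. Hence $\tau$ acts on the tree as a hyperbolic element with translation length $\log2$, and
$$\|(\tau^j)^*\lambda-\lambda\|_v^2\ge j\log2 .$$
Fix $j$ with $j\log2\ge(2R+1)^2$. Then $\|(\tau^j)^*\mu-\mu\|_v\ge1$. As $\tau^j$ is a fixed word in $\Omega$, the triangle inequality gives $D_v\gg1$. ∎

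*Proof of Theorem 5.1.* Put $D=\sum_vN_vD_v$. We have $\sum_{p<2d}\frac{\log p}p\ll\log d$. Summing the three lemmas therefore gives $\|\mu-\lambda\|^2\ll D+\log d$. Lemma 5.4 also gives $D\gg1$, and the theorem follows. ∎

## 6. Back to preperiodic points

In this last section we combine the preceding estimates. Together with Lemma 2.2 and Proposition 3.5, the next statement completes Theorem C.

**Theorem 6.1.** *Under the hypotheses of Proposition 3.5, we have $\#(\mathrm{Prep}(f)\cap\mathrm{Prep}(g))\ll d^6\log d$, with an absolute implied constant.*

*Proof.* We use the normal form of Proposition 3.5. There are finitely many choices of $(S,M_1,U)$, so constants may depend on them. Since $g^5=Uf^5$, we have
$$\mathrm{Prep}(f)\cap\mathrm{Prep}(g)=f^{-5}(\Sigma_0),\qquad \Sigma_0=\mathrm{Prep}(f)\cap U^{-1}(\mathrm{Prep}(g)).$$

Suppose that $\Sigma_0\setminus\{\infty\}$ contains a set $\Sigma$ of $kd$ points, where $k$ is an integer with $1\le k\le d/4$. We will show that $k\ll\log d$. For large $d$ this gives $\#\Sigma_0\ll d\log d$, as required. The finitely many other degrees are covered by the finiteness of $B(d)$.

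*Reduction to a number field.* Consider the following conditions: $\psi$ has degree $d$, it is equivariant, the points of $\Sigma$ are distinct, and they satisfy their given preperiodicity relations. These conditions define a nonempty variety over $\overline{\mathbf Q}$. So we may assume that $\psi$ and $\Sigma$ are defined over a number field.

Put $\Omega=G\cup\{U\}$ and $H=h(\psi)+d$. The maps $f$, $g$ and $\psi\gamma$, for $\gamma\in\Omega$, all have height $O(H)$.

*Heights of the images.* Let $y_1,\dots,y_k$ be $k$ distinct points of largest height in the forward $f$-orbit of $f(\Sigma)$, which is a finite set. Put $s=\sum_ih(y_i)$. Each $h(f(y_i))$ is at most $s$, so Lemma 4.1 gives
$$(d-2k+1)\,s\ll dH .$$
Hence $s\ll H$. The map $f$ takes each value at most $d$ times on $\Sigma$, so $h(f(\Sigma))\le s/k\ll H/k$. The same argument applies to $g$ and $U(\Sigma)$.

Now $\psi\sigma=\sigma S^{-1}f$ for $\sigma\in G$, and $\psi U=(M_1S)^{-1}gU$. A fixed Möbius transformation changes heights by $O(1)$, and $H\ge k$. Therefore
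$$h(\psi\gamma(\Sigma))\ll H/k\qquad(\gamma\in\Omega). \tag{7}$$

*Height of $\Sigma$.* Apply Lemma 4.1 to $\psi$ and to each subset of $\Sigma$ with $\lfloor d/2\rfloor$ points, and average over these subsets. With (7), this yields
$$h(\Sigma)\ll H/d. \tag{8}$$

*Conclusion.* Put $\mu=\mu_\psi$, so that $\mu_{\psi\gamma}=\gamma^*\mu$. By Proposition 4.2, (7) and (8), there is a single $\nu$ with $\|\nu-\gamma^*\mu\|^2\ll H/(kd)$ for all $\gamma\in\Omega$. The identity belongs to $\Omega$, so
$$\sum_{\gamma\in\Omega}\|\gamma^*\mu-\mu\|^2\ll\frac H{kd}.$$
By (3) and Theorem 5.1,
$$\frac Hd\ll1+\|\mu-\lambda\|^2\ll\frac{H\log d}{kd}.$$
Hence $k\ll\log d$. ∎

For the last statement, we use three properties of the pairing proved by C. Petsche, L. Szpiro and T. Tucker [PST]. It is symmetric and nonnegative. It vanishes exactly when $\mathrm{Prep}(f)=\mathrm{Prep}(g)$. For every sequence of distinct points $x_n\in\mathrm{Prep}(f)$, the canonical heights $\hat h_g(x_n)$ tend to $\langle f,g\rangle$.

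**Theorem 6.2.** *Let $m\ge0$ and $d=24m+29$. With the transformations of Section 3.1, put $f=S\psi_{X^m}$ and $g=M_1f$. Then $0<\langle f,g\rangle\ll d^{-5}$.*

*Proof.* Positivity follows from Lemma 3.2.

The formula in Lemma 3.3 shows that $h(f)$ and $h(g)$ are $O(d)$. So $h(f(x))\le d\,h(x)+O(d)$, and likewise for $g$. By iteration, $\hat h_f\le h+O(1)$ and $\hat h_g\le h+O(1)$. Evaluating $\hat h_f$ at roots of unity gives $\langle f,z^2\rangle=O(1)$.

Choose $x_n\in\mathrm{Prep}(f)$ such that the points $y_n=f^5(x_n)$ are distinct. With $U=M_1\cdots M_5$, we have
$$d^5\,\hat h_g(x_n)=\hat h_g(Uy_n)\le h(y_n)+O(1).$$
Passing to the limit gives $d^5\langle f,g\rangle\le\langle f,z^2\rangle+O(1)=O(1)$. ∎
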